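# Stable cross seas bifurcate from the uniform flock in the kinetic theory of the Vicsek model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propelled particles that align with their neighbors organize into traveling bands, and two trains of bands may cross to form a cross sea. Trenado, Bonilla and Marquina studied band formation by integrating truncated bifurcation equations numerically. Here we work with the untruncated, discrete-time kinetic equation of the Vicsek model. We prove that at high density it has exact cross-sea solutions, and that they are nonlinearly stable in their periodic box. They bifurcate supercritically from the uniform flock as the density decreases, in square boxes and in rhombic boxes with any crossing angle between 60° and 120°. We obtain their threshold, amplitude and speed to leading order in closed form. The two trains lock the direction of the flock to their bisector and drive a stationary shear current.

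## I. Introduction

The Vicsek model (VM) is a basic model of collective motion [1]. Its particles move at constant speed and adopt, up to noise, the mean direction of their neighbors. In large boxes, disorder and uniform flocking are separated by a regime of traveling bands [2]. Between bands and uniform flocking, Kürsten and Ihle identified a cross sea, made of two intersecting band trains [3]. Recent simulations find long-lived crossing patterns at various angles [4].

Kinetic theories explain bands through a longitudinal instability of the uniform flock [5,6], which is confined closer to threshold as the density grows [7]. Planar waves have been obtained from hydrodynamic equations [5,8] and by numerical integration of Ihle's Enskog equation [9]. The rigorous stability results that we know for related kinetic models concern uniform states [10,11].

Bonilla and Trenado derived bifurcation equations from the Enskog equation by a formal expansion [12]. Trenado, Bonilla and Marquina solved them numerically in one and two dimensions and compared the resulting wave trains with VM bands [13]. That work is our starting point. It does not prove that the waves exist or are stable, and it does not treat the cross sea. A kinetic or hydrodynamic theory of the latter was posed as a problem in Ref. [3] and again, for a related model, in Ref. [14]. We know of no earlier analytical construction.

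Here we prove existence, local uniqueness and nonlinear stability of cross seas for the Enskog equation itself, with all collision orders and angular harmonics retained. We use equivariant bifurcation theory [15–17]. The coefficients come from a resonant interaction of sound and shear waves, similar to those of weakly nonlinear acoustics [18].

Section II presents the model and the main result. Section III studies sound waves on a uniform flock. Section IV derives the amplitude equations and proves the theorem. Section V compares it with published simulations, and Section VI concludes. Technical proofs are in the Appendices.

## II. Model and kinetic equation

### A. Model

Take the speed and the time step as units, and let $\mathbf e_\theta=(\cos\theta,\sin\theta)$. The particles obey

$$
\theta_j(t+1)=\operatorname{Arg}\sum_{|\mathbf x_l-\mathbf x_j|<R}e^{i\theta_l(t)}+\xi_j(t),\qquad \mathbf x_j(t+1)=\mathbf x_j(t)+\mathbf e_{\theta_j(t+1)},
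$$

where the $\xi_j(t)$ are independent and uniform on $(-\eta/2,\eta/2)$.

### B. Kinetic equation

Let $\langle\cdot\rangle_\theta$ denote the angular mean, and let an overbar denote the spatial mean over a disk of radius $R$. Normalize the distribution function $F$ so that $\langle F\rangle_\theta$ is $\pi R^2$ times the particle density. Its spatial mean $M$, the average number of neighbors, is conserved. Molecular chaos gives Ihle's equation [6]

$$
F_{t+1}=\mathcal S\,\mathcal C[F_t],\qquad (\mathcal SF)(\mathbf x,\theta)=F(\mathbf x-\mathbf e_\theta,\theta),\tag{1}
$$

$$
\mathcal C[F]=e^{-\langle\bar F\rangle_\theta}\sum_{n\ge0}\frac1{n!}\int \mathcal K_\eta\Big(\theta-\operatorname{Arg}\sum_{l=0}^n e^{i\theta_l}\Big)F(\mathbf x,\theta_0)\prod_{l=1}^n\bar F(\mathbf x,\theta_l)\prod_{l=0}^n\frac{d\theta_l}{2\pi}.\tag{2}
$$

The periodic kernel $\mathcal K_\eta$ equals $2\pi/\eta$ on the arc $|\theta|<\eta/2$ and vanishes elsewhere.

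The flocking threshold $M_c$ satisfies (Appendix A)

$$
s_\eta\int_0^\infty e^{-M_c(1-J_0)}(1+M_cJ_0)\,J_1\,\frac{d\varrho}{\varrho}=1,\qquad s_\eta=\frac2\eta\sin\frac\eta2,\tag{3}
$$

where $J_m=J_m(\varrho)$ are Bessel functions. We choose a large $M_c$, define $\eta\in(0,2\pi)$ by Eq. (3), and set

$$
h=M_c^{-1/2},\qquad \mu=M-M_c .
$$

The bifurcation parameter is $\mu$.

### C. Bifurcation of cross seas

Let $\mathbf n_1=(\cos\chi,-\sin\chi)$ and $\mathbf n_2=(\cos\chi,\sin\chi)$, with $0<\chi<\pi/2$. We use the periodic box whose reciprocal lattice is generated by $2\pi\mathbf n_j/\ell$. For $\chi=\pi/4$ it is a square of side $\ell$, with the $x$ axis along a diagonal. Put

$$
\gamma=\cos2\chi,\qquad \kappa=\frac{\pi^2(1+R^2)M_c}{2\ell^2}.
$$

We assume

$$
|\gamma|<\frac12,\qquad \frac1{8(1-|\gamma|)}<\kappa<\frac14,\qquad\text{and either } R\le1\ \text{ or }\ \kappa\ge\frac29 .\tag{4}
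$$

For every $R$ and every crossing angle $2\chi$ between 60° and 120°, these conditions allow an interval of box sizes.

The result is expressed through the constants

$$
c=\tfrac1{\sqrt2},\quad u=c\,(1+\sqrt{1-4\kappa}),\quad U=\frac u{\cos\chi},\quad \sigma=1-\frac cu,\quad \zeta=(1+\gamma)\sigma,
$$

$$
D=1+(1-\gamma)(1+\gamma-2\zeta),\qquad \Sigma=\frac{(1-4\sigma)^2}{12(1-2\sigma)},
$$

$$
\Theta=\Big(\zeta-\frac\gamma2\Big)(1+\zeta),\qquad \Xi=\frac{(\zeta+\gamma)(1-2\zeta)}{2D},
$$

and the self- and cross-coupling coefficients

$$
\Gamma_s=\frac34-\Sigma+\frac8{3\pi(1+R^2)}-\Theta,\qquad \Gamma_c=\frac12+\gamma^2+\Xi-\Theta.\tag{5}
$$

Let $\mathcal H$ be the space of periodic $H^2$ functions of position with values in $L^2(d\theta)$. A *traveling wave* is a solution for which $F_{t+1}$ is a translate of $F_t$.

**Theorem.** *Fix $R,\chi,\kappa$ satisfying (4). For every sufficiently large $M_c$ there are $\delta>0$ and*

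$$
M_+=M_c+\tfrac12U^2+O(h)
$$

*with the following properties. Here $F^+$ is the uniform flock with $M=M_+$ directed along $\hat{\mathbf x}$.*

1. **Existence.** *For $M_+-\delta<M<M_+$, Eq. (1) has a positive solution $F^M(\mathbf x-Vt\hat{\mathbf x},\theta)$, which tends to $F^+$ as $M\to M_+$. It satisfies*

$$
\langle F^M\rangle_\theta=M+\epsilon\sum_{j=1}^2\cos\frac{2\pi\mathbf n_j\cdot\mathbf x}\ell+O(\epsilon^2),\qquad V=\frac c{\cos\chi}+O(h)+O(\epsilon^2),
$$

$$
\epsilon^2=\Big[\frac{4\zeta}{\Gamma_s+\Gamma_c}+O(h)\Big](M_+-M)+O\big((M_+-M)^2\big).
$$

2. **Stability.** *Solutions with the same $M$ that start close to $F^M$ in $\mathcal H$ stay close to its translates. Each converges exponentially to $F^M(\mathbf x-\mathbf x_0-Vt\hat{\mathbf x},\theta)$ for some $\mathbf x_0$.*

3. **Uniqueness.** *In a neighborhood of $F^+$, the translates of these solutions are the only nonuniform traveling waves.*

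4. **Shear.** *The current $\langle F^M\cos\theta\rangle_\theta$ contains the nonzero stationary Fourier component*

$$
\Big[\frac{1-2\zeta}{4UD}+O(h)+O(\epsilon^2)\Big]\epsilon^2\cos\frac{4\pi y\sin\chi}\ell .
$$

The constants in $O(h)$ depend only on $R,\chi,\kappa$. The number $\delta$, the neighborhoods and the other remainders may also depend on $M_c$. By part 4, the solution is not a sum of two planar trains with normals $\mathbf n_1$ and $\mathbf n_2$.

## III. Hyperbolic system and uniform flocks

### A. The kinetic equation at high density

Use the variable $\mathbf X=h\mathbf x$. The box is now independent of $h$, and its reciprocal lattice has generators $\mathbf K_j=q\mathbf n_j$, where

$$
\nu q^2=\kappa,\qquad \nu=(1+R^2)/8 .
$$

Write

$$
F_t=M_c+\mathcal S\phi_t,\qquad \phi=r+2\mathbf w\cdot\mathbf e_\theta+hz,
$$

where $z$ contains the angular harmonics of order at least two. Let $\psi=(r,\mathbf w)$, with norm $|\psi|^2=|r|^2+2|\mathbf w|^2$. Since $\mathcal S$ is unitary on $\mathcal H$, Eq. (1) is equivalent to iterating

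$$
\mathcal T\phi=\mathcal C[M_c+\mathcal S\phi]-M_c .
$$

Define

$$
\beta=\pi^{-1/2},\qquad Z(\mathbf w)=-2\beta\,[2(\mathbf w\cdot\mathbf e_\theta)^2-|\mathbf w|^2],\qquad \mathsf Q=\langle(2\mathbf e_\theta\otimes\mathbf e_\theta-\mathbb I)\phi\rangle_\theta .
$$

**Lemma 1.** *The collision operator is analytic on $\mathcal H$, and $\mathcal C[M_c+\phi]=M_c+r+2\mathbf w^+\cdot\mathbf e_\theta+hz^+$ with*

$$
\mathbf w^+=\bar{\mathbf w}+h^2\Big[\mathbf w-\bar{\mathbf w}+\Big(r-\frac{\bar r}2-\frac{|\bar{\mathbf w}|^2}4\Big)\bar{\mathbf w}-\frac{\bar{\mathsf Q}\bar{\mathbf w}}4\Big]+O(h^3),
$$

$$
z^+=Z(\bar{\mathbf w})-2\beta\,\mathbf e_\theta\cdot\bar{\mathsf Q}\mathbf e_\theta+O(h).
$$

*The remainders and each of their derivatives are uniform for $\phi$ in bounded sets. For uniform states the same holds in the Wiener algebra $\mathbb A$ of absolutely convergent angular Fourier series.*

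The proof is in Appendix A.

Let $P$ project on the harmonics of order zero and one, and set

$$
\mathcal L\psi=-P(\mathbf e_\theta\cdot\nabla)P\phi=-(\nabla\cdot\mathbf w,\ \tfrac12\nabla r).
$$

This skew-adjoint operator generates linear sound waves of speed $c$. Angular integration gives

$$
P(\mathbf e_\theta\cdot\nabla)^2P\phi=\mathcal L^2\psi+(0,\tfrac14\Delta\mathbf w).
$$

On any fixed finite set of spatial modes, $\mathcal S=e^{-h\mathbf e_\theta\cdot\nabla}$ can be expanded in $h$. The disk average is $1+h^2R^2\Delta/8+O(h^4)$, and the tensor $\mathsf Q$ of $\mathcal S\phi$ is $O(h)$. Lemma 1 therefore gives, for $(\psi',z')=\mathcal T(\psi,z)$,

$$
\begin{aligned}
\psi'&=e^{h\mathcal L}\psi+h^2\Big(0,\ \nu\Delta\mathbf w+\Big(\frac r2-\frac{|\mathbf w|^2}4\Big)\mathbf w-\langle\mathbf e_\theta\,\mathbf e_\theta\cdot\nabla z\rangle_\theta\Big)+O(h^3),\\
z'&=Z(\mathbf w)+O(h).
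\end{aligned}\tag{6}
$$

This expansion also holds for every Taylor coefficient of $\mathcal T$. When $z=Z(\mathbf w)$, the $h^2$ term in the current equation is

$$
\mathcal N(\psi)=\nu\Delta\mathbf w+\Big(\frac r2-\frac{|\mathbf w|^2}4\Big)\mathbf w+\beta\,\nabla\cdot\Big(\mathbf w\otimes\mathbf w-\frac{|\mathbf w|^2}2\mathbb I\Big).\tag{7}
$$

The terms in Eq. (7) are of the kinds found in Refs. [12,13]. In the present scaling they all enter at the same order.

### B. Uniform flocks

Consider uniform states that are even in $\theta$, so that $r=\mu$ and $\mathbf w=W\hat{\mathbf x}$. The fixed point equations are

$$
(\mu/2-W^2/4)W=O(h),\qquad z=Z(\mathbf w)+O(h).
$$

For $\mu$ near $U^2/2$ the root $W=\sqrt{2\mu}$ is nondegenerate. The implicit function theorem gives a locally unique flock with $W=\sqrt{2\mu}+O(h)$, analytic in $\mu$. The same argument in $\mathbb A$ shows that $F=M_c+O(1)$ pointwise, so the flock is positive. Rotating it through an angle $\vartheta$ yields a two-parameter family of fixed points.

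### C. Sound waves and their instability

Linearize about a flock with current $\mathbf W$. For $\mathbf K\ne0$, the operator $\mathcal L$ has three simple eigenvalues $-i\omega$ on the mode $e^{i\mathbf K\cdot\mathbf X}$:

- two sound waves $(1/c,\mathbf n)$, with $\mathbf n=\pm\mathbf K/|\mathbf K|$ and $\omega=c\mathbf K\cdot\mathbf n$;
- a shear wave $(0,\mathbf n^\perp)$, with $\omega=0$.

The orthogonal projection of $(0,\mathbf f)$ on a sound wave has coefficient $\mathbf n\cdot\mathbf f/2$. At $|\mathbf W|^2=2\mu$, the diagonal entries of the linearization of $(0,\mathcal N)$ are therefore

$$
\begin{aligned}
\lambda_{\rm sound}&=\tfrac12\big[G(\mathbf W\cdot\mathbf n)-\nu|\mathbf K|^2+i\beta\mathbf W\cdot\mathbf K\big],\qquad G(v)=cv-\tfrac12v^2,\\
\lambda_{\rm shear}&=-\tfrac12(\mathbf W\cdot\mathbf n^\perp)^2-\nu|\mathbf K|^2+i\beta\mathbf W\cdot\mathbf K .
\end{aligned}\tag{8}
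$$

The function $G$ has its maximum $1/4$ at $v=c$. Thus, when $|\mathbf W|>c$, the most amplified directions are oblique to the flock. The linearized spectrum in Ref. [13] shows no such growth because the exponential change of variable used there does not preserve periodicity.

**Lemma 2.** *For small $h$ there is $\mu_+=U^2/2+O(h)$ such that, at the flock with $\mu=\mu_+$ and $\vartheta=0$, the linearization of $\mathcal T$ has exactly six critical multipliers. They are semisimple and equal $\Lambda,\Lambda^*,\Lambda,\Lambda^*,1,1$, where*

$$
|\Lambda|=1,\qquad \Lambda=e^{-ihcq}\,[1+ih^2\beta qu/2+O(h^3)].
$$

*They belong to the sound waves with $\mathbf n=\mathbf n_j$ at $\pm\mathbf K_j$, and to variations of $\vartheta$ and $\mu$. The remaining spectrum lies in a disk of radius less than one.*

*Proof.* Appendix B handles all modes with $|\mathbf K|\ge K_0$, where $K_0$ is independent of $h$. Finitely many modes remain.

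For a spectral parameter $\Lambda'$ with $|\Lambda'|\ge1/2$, eliminate $z$ from the linearization of Eq. (6). This leaves a $3\times3$ matrix, analytic in $\Lambda'$, of the form $\Lambda'-e^{h\mathcal L}+O(h^2)$. For $\Lambda'=1+O(h)$, its last term is $-h^2$ times the linearization of $(0,\mathcal N)$, up to $O(h^3)$.

If $\mathbf K\neq0$, the eigenvalues of $e^{h\mathcal L}$ are separated by distances of order $h$. Off-diagonal entries then shift the roots only by $O(h^3)$. By Rouché's theorem there are exactly three multipliers with $|\Lambda'|\ge1/2$, namely

$$
e^{-ih\omega}[1+h^2\lambda+O(h^3)],
$$

with $\lambda$ given by Eq. (8). Their eigenvectors are within $O(h)$ of those of $\mathcal L$.

If $\mathbf K=0$, there are again three such multipliers. Two equal one exactly, by the family of flocks. The third is $1-h^2\mu+O(h^3)$.

Now $G(u)=\kappa$ and $G'(u)=-\sigma u<0$. The modulus of the multiplier for $(\mathbf K_1,\mathbf n_1)$ therefore equals one at some $\mu_+=U^2/2+O(h)$. Reflection in the $x$ axis gives the same multiplier for $(\mathbf K_2,\mathbf n_2)$.

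Sound waves with $\mathbf n=-\mathbf n_j$ are damped because $G(-u)<0$, and all shear waves are damped. Finally, if $\mathbf K=d_1\mathbf K_1+d_2\mathbf K_2$ with $d_1^2+d_2^2\ge2$, then (4) gives

$$
\nu|\mathbf K|^2\ge2\kappa(1-|\gamma|)>\tfrac14\ge G.\qquad\square
$$

## IV. Parabolic system and cross seas

### A. Reduction to amplitude equations

We use the equivariant center manifold theorem [15,16] in the following form. Suppose that a smooth map of a Hilbert space has a fixed point with a finite-dimensional critical subspace, and that the remaining spectrum lies in a disk of radius less than one. Then, for any finite $k$, there is a locally invariant $C^k$ manifold tangent to that subspace. It contains every full orbit that stays near the fixed point, and it attracts nearby orbits geometrically while they remain near. It can be chosen invariant under the linear isometries that commute with the map and fix the point.

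We use the following coordinates on this manifold:

- the coefficients $A_j$ of $(1/c,\mathbf n_j)e^{i\mathbf K_j\cdot\mathbf X}$ in $\psi$;
- the angle $\vartheta$ of the spatial mean of $\mathbf w$;
- the spatial mean $\mu$ of $r$.

Translations rotate $A_1$ and $A_2$ independently. Hence the reduced map has the form

$$
A_j'=\Lambda A_j(1+h^2\mathcal F_j),\qquad \vartheta'=\vartheta+h^2g_0,\qquad\mu'=\mu,\tag{9}
$$

where $\mathcal F_j$ and $g_0$ depend on $(a_1,a_2,\vartheta,\mu)$ and $a_j=|A_j|^2$. Taking $k$ large makes them $C^3$ in these variables [19].

The set $A_1=A_2=0$ consists of the uniform flocks, so $g_0=0$ there. Reflection exchanges $A_1$ and $A_2$ and reverses $\vartheta$.

Let $\mathbf V_0=(c/\cos\chi)\hat{\mathbf x}$, and let $\Pi$ be the orthogonal projection on the kernel of $\mathcal L+\mathbf V_0\cdot\nabla$. This kernel consists of the linear waves that travel with velocity $\mathbf V_0$:

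$$
r=\mu+\frac{p_1+p_2}c,\qquad \mathbf w=\mathbf W+p_1\mathbf n_1+p_2\mathbf n_2+p_0\hat{\mathbf x}.\tag{10}
$$

Here $p_1,p_2,p_0$ are functions of zero mean of $\mathbf K_1\cdot\mathbf X$, $\mathbf K_2\cdot\mathbf X$ and $(\mathbf K_1-\mathbf K_2)\cdot\mathbf X$, respectively. On these fields consider the parabolic system

$$
\dot\psi=\Pi\,(0,\mathcal N(\psi)).\tag{11}
$$

**Lemma 3.** *Up to any fixed order, the Taylor coefficients of $\psi$ on the center manifold, of $\mathcal F_j$ and of $g_0$ differ by $O(h)$ from those of the formal center manifold of Eq. (11) at $\mu=U^2/2$, $\mathbf W=U\hat{\mathbf x}$. On the latter, the flow is written as $\dot A_j=(i\beta qu/2+\mathcal F_j)A_j$ and $\dot\vartheta=g_0$.*

The proof is in Appendix C.

### B. Coefficients in two-dimensional geometry

We now compute with Eq. (11), using the identities

$$
\frac{2u^2}{U^2}=1+\gamma,\qquad \kappa=u^2\big(\tfrac12-\sigma\big),\qquad \frac{4\kappa}{U^2}=1+\gamma-2\zeta .
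$$

Put $\mathbf v=\mathbf w-\mathbf W$. The terms of $\mathcal N$ that are nonlinear in $(r-\mu,\mathbf v)$ are

$$
\frac{r-\mu}2\mathbf v-\frac{\mathbf W\cdot\mathbf v}2\mathbf v-\frac{|\mathbf v|^2}4\mathbf W+\beta\nabla\cdot\Big(\mathbf v\otimes\mathbf v-\frac{|\mathbf v|^2}2\mathbb I\Big)-\frac{|\mathbf v|^2}4\mathbf v.\tag{12}
$$

At second order, the two waves generate a correction to the mean current, their second harmonics, and a shear wave. Below, $\dot a_1/a_1$ is the real part of $2\dot A_1/A_1$.

**Mean current.** Let $m=\mu/2-|\mathbf W|^2/4$ and $u_j=\mathbf W\cdot\mathbf n_j$. Averaging Eq. (12) gives

$$
\dot{\mathbf W}=m\mathbf W+2\sum_{j}a_j\Big[\Big(c-\frac{u_j}2\Big)\mathbf n_j-\frac{\mathbf W}4\Big]+O(|A|^4).\tag{13}
$$

To leading order, the component along $\mathbf W$ gives

$$
m=\Big(\frac12-\frac{2\kappa}{U^2}\Big)(a_1+a_2)=\Big(\zeta-\frac\gamma2\Big)(a_1+a_2).
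$$

We have $|\mathbf W|^2=2\mu-4m$ and $u_{1,2}=|\mathbf W|\cos(\chi\pm\vartheta)$. The linear growth rate of $a_{1,2}$ is then, to first order,

$$
m+G(u_{1,2})-\kappa=\frac\zeta2\Big(\frac{U^2}2-\mu\Big)\pm\Omega_1\vartheta+\Theta\,(a_1+a_2),\qquad \Omega_1=\sigma uU\sin\chi>0 .
$$

The transverse component of Eq. (13) contains the factors $(c-u_j/2)\sin(\chi\pm\vartheta)$. Expanding them in $\vartheta$ gives

$$
\dot\vartheta=\Omega_2(a_2-a_1)-(1-\zeta)(a_1+a_2)\vartheta+\cdots,\qquad \Omega_2=\frac{2\kappa\sin\chi}{uU}>0 .
$$

**Second harmonics.** Let $B_1$ be the coefficient of $e^{2i\mathbf K_1\cdot\mathbf X}$ in $p_1$, and let $b=c-3u/4=u(1/4-\sigma)$. Then

$$
2\dot B_1=(-3\kappa+2i\beta qu)B_1+(b+i\beta q)A_1^2 .
$$

On the center manifold $B_1\propto A_1^2$, so $\dot B_1=i\beta quB_1$ at this order. Hence $B_1=(b+i\beta q)A_1^2/(3\kappa)$.

This harmonic adds $(2b+i\beta q)B_1A_1^*$ to $2\dot A_1$. Its contribution to $\dot a_1/a_1$ is

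$$
\frac{2b^2-\beta^2q^2}{3\kappa}\,a_1=\Big[\Sigma-\frac8{3\pi(1+R^2)}\Big]a_1 .
$$

**Shear.** Let $A_0$ be the first Fourier coefficient of $p_0$. By Eq. (8), its damping rate is $U^2/2+2\kappa(1-\gamma)=U^2D/2$.

The term proportional to $\beta$ in Eq. (12) does not force it. Indeed, the tensor $\mathbf n_1\otimes\mathbf n_2+\mathbf n_2\otimes\mathbf n_1-\gamma\mathbb I$ is diagonal, while $\mathbf K_1-\mathbf K_2$ points along $y$. The other quadratic terms give the forcing

$$
\Big[2\cos\chi\Big(c-\frac u2\Big)-\frac{\gamma U}2\Big]A_1A_2^*=\frac U2(1-2\zeta)A_1A_2^* .
$$

Therefore

$$
A_0=\frac{1-2\zeta}{UD}A_1A_2^* .\tag{14}
$$

The shear adds to $2\dot A_1$ the term

$$
\Big[(c-u)\cos\chi-\frac{\gamma U}2+i\beta q(2\gamma-1)\cos\chi\Big]A_0A_2 .
$$

The bracket has real part $-U(\zeta+\gamma)/2$. The contribution to $\dot a_1/a_1$ is thus $-\Xi a_2$.

**Cubic term.** The last term of Eq. (12) contributes $-\tfrac34a_1-(\tfrac12+\gamma^2)a_2$.

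We now collect these contributions and apply Lemma 3. Writing the exact map (9) as $a_j'=a_j(1+h^2g_j)$, we obtain

$$
\begin{aligned}
g_1&=\tfrac\zeta2(\mu_+-\mu)+\Omega_1\vartheta-\Gamma_sa_1-\Gamma_ca_2+\cdots,\\
g_2&=\tfrac\zeta2(\mu_+-\mu)-\Omega_1\vartheta-\Gamma_ca_1-\Gamma_sa_2+\cdots,\\
g_0&=\Omega_2(a_2-a_1)-(1-\zeta)(a_1+a_2)\vartheta+\cdots .
\end{aligned}\tag{15}
$$

Each displayed coefficient has an error $O(h)$. The omitted terms are at least quadratic in $(a_1,a_2,\vartheta,\mu-\mu_+)$. Those omitted from $g_0$ vanish when $a_1=a_2=0$ and do not include $a_j\vartheta$.

**Lemma 4.** *Under (4), $0<\zeta<1/2$, $\Gamma_s+\Gamma_c>0$ and $\Gamma_s-\Gamma_c+2(1-\zeta)>0$.*

*Proof.* We have

$$
\Big(\frac\sigma{1-\sigma}\Big)^2=1-4\kappa<\frac{1-2|\gamma|}{2(1-|\gamma|)}\le\frac12 .
$$

Thus $0<\sigma<\sqrt2-1$, which gives $\zeta<1/2$ if $\gamma\le0$. For $\gamma>0$ we need $\sigma/(1-\sigma)<1/(1+2\gamma)$. This follows from

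$$
2(1-\gamma)-(1-2\gamma)(1+2\gamma)^2=(1-2\gamma)^2+8\gamma^3>0 .
$$

Since $D>1$ and $0<\zeta<1/2$, we get $-|\gamma|/2\le\Xi\le1/4$. The function $\Sigma$ is convex in $\sigma$, so its endpoint values give $\Sigma<0.21$. Hence

$$
\Gamma_s-\Gamma_c+2(1-\zeta)>\tfrac14-\Sigma-\gamma^2-\Xi+1>\tfrac12 .
$$

Next, $\Theta$ increases with $\sigma$. Its value at $\sigma=\sqrt2-1$ gives $2\Theta<1.18+0.11|\gamma|$. For $R\le1$, therefore,

$$
\Gamma_s+\Gamma_c>1.25-0.21+0.42-1.18+\gamma^2-0.61|\gamma|>0.18 .
$$

If instead $\kappa\ge2/9$, then $\sigma\le1/4$, $\Sigma\le1/12$ and $2\Theta\le5/8+|\gamma|/2$. In that case

$$
\Gamma_s+\Gamma_c\ge\tfrac{13}{24}+\gamma^2-|\gamma|>0.\qquad\square
$$

### C. Proof of the theorem

Fix $h$ small enough that the signs in Lemma 4, and those of $\Omega_1$ and $\Omega_2$, hold for the exact coefficients. Set $M_+=M_c+\mu_+$.

**Existence.** If $a_1=a_2=a$ and $\vartheta=0$, reflection gives $g_0=0$ and $g_1=g_2$. By the implicit function theorem, $g_1=0$ has a unique small solution,

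$$
a=\Big[\frac\zeta{2(\Gamma_s+\Gamma_c)}+O(h)\Big](\mu_+-\mu)+O\big((\mu_+-\mu)^2\big).
$$

It is positive exactly when $\mu<\mu_+$. At this point Eq. (9) multiplies both amplitudes by the same phase factor, whose argument is $-hcq+O(h^2)+O(a)$. This is a translation along $x$ with the stated speed. By equivariance, we obtain an exact traveling wave of Eq. (1).

Take $A_1=A_2$, and shift $x$ so that the fundamental modes of the density have real positive coefficients. Equation (10) gives $\epsilon^2=8a[1+O(h)]$, and Eq. (14) gives part 4. Passing from $\phi$ to $F$ changes these coefficients only by $O(h)$.

The kernel in Eq. (2) is bounded, so $\mathcal C$ is continuous from $\mathcal H$ to $L^\infty$. Thus $F^M$ tends uniformly to the positive flock, and it is positive for small $\delta$.

**Stability.** By reflection symmetry, the linearization of the map for $(a_1,a_2,\vartheta)$ splits into two blocks. The symmetric direction has multiplier

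$$
1-h^2a[\Gamma_s+\Gamma_c+O(h)]+O(a^2)\in(0,1).
$$

On $\big((a_2-a_1)/2,\vartheta\big)$ the matrix is

$$
J=\begin{pmatrix}1-h^2a(\Gamma_s-\Gamma_c)&-h^2a\,\Omega_1\\ 2h^2\Omega_2+O(a)&1-2h^2a(1-\zeta)\end{pmatrix}+O(a^2),
$$

with the same $O(h)$ errors in the coefficients as in Eq. (15). The discriminant of its characteristic polynomial is $-8h^4a[\Omega_1\Omega_2+O(h)]+O(a^2)<0$. Its eigenvalues are therefore complex conjugates, with squared modulus

$$
\det J=1-h^2a\,[\Gamma_s-\Gamma_c+2(1-\zeta)+O(h)]+O(a^2)<1 .
$$

Now take a nearby datum in $\mathcal H$ with the same $\mu$. Its distance from the center manifold decays geometrically. It enters the equations for $(a_1,a_2,\vartheta)$ as a perturbation bounded by a constant times that distance. These variables therefore remain close to $(a,a,0)$ and converge to it geometrically.

The increments of $\arg A_j$ then differ from those of the traveling wave by summable errors. The two sums determine the limiting translation $\mathbf x_0$.

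**Uniqueness.** A traveling wave near $F^+$ has its full orbit near $F^+$, so it lies on the center manifold. It has constant $a_1,a_2,\vartheta$, and $a_1+a_2>0$ if it is nonuniform.

By reflection symmetry and Eq. (15), the condition $g_0=0$ implies

$$
|a_2-a_1|\le C(a_1+a_2)|\vartheta| .
$$

Both amplitudes are then nonzero, so $g_1=g_2=0$. Since $\Omega_1\ne0$, this gives $|\vartheta|\le C|a_2-a_1|$. For small amplitudes the two inequalities force $a_1=a_2$ and $\vartheta=0$. The wave is thus a translate of the one constructed above. $\square$

## V. Comparison with published Vicsek model simulations

As an example, take a square box with $R=1$ and $\ell=3\pi\sqrt{M_c/2}$, so that $\kappa=2/9$. Then

$$
\sigma=\zeta=\frac14,\qquad \Gamma_s=\frac7{16}+\frac4{3\pi},\qquad \Gamma_c=\frac{11}{48}.
$$

To leading order, the theorem gives

$$
M_+=M_c+\frac89,\qquad \epsilon^2=\frac{3\pi}{2\pi+4}\,(M_+-M).
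$$

Our cross seas emerge from the uniform flock as the density decreases. This agrees with the position of the cross sea next to uniform order in Ref. [3]. That work also finds that the pattern is not a superposition of two planar waves, as in part 4.

Reference [4] reports stable crossings at various angles. It also finds that the angle of regular cross seas tends to 90° at infinite density in a continuous-time VM. This is the center of our interval, although our theorem does not select an angle.

These comparisons are qualitative. The simulations involve strongly nonlinear patterns, few neighbors and many cells. We have performed no simulations.

## VI. Conclusions

At high density, the untruncated Enskog equation of the VM has stable cross seas over a 60° range of crossing angles. This takes the bifurcation approach of Refs. [12,13] from numerical wave trains of approximate equations to exact, nonlinearly stable, two-dimensional solutions of the kinetic equation.

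Equation (15) shows why they are stable. Each train turns the flock toward its own normal. Because $u>c$, this turn lowers the growth rate of that train and raises that of the other. An imbalance therefore produces a restoring oscillation, and Lemma 4 shows that the oscillation is damped.

The result has three limits. We have not estimated how large $M_c$ must be or how wide the interval $\delta$ is. Stability is local and concerns perturbations with the period of the box. Finally, the theorem concerns the kinetic equation and does not justify molecular chaos for the particle system.

## Appendix A: The collision operator

We use the Bessel function method for planar random walks [20]. For a vector $\mathbf Y\neq0$ and an integer $j\ne0$,

$$
e^{ij\operatorname{Arg}\mathbf Y}=|j|\,i^{-|j|}\int_0^\infty\big\langle e^{ij\alpha}e^{i\varrho\mathbf Y\cdot\mathbf e_\alpha}\big\rangle_\alpha\frac{d\varrho}\varrho,
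$$

because $\int_0^\infty J_{|j|}\,d\varrho/\varrho=1/|j|$. After the average in $\alpha$, the integral converges absolutely with a bound independent of $\mathbf Y$. We may therefore insert it in Eq. (2) and sum the series. Define

$$
\hat\phi=\langle\phi\,e^{i\varrho\cos(\theta-\alpha)}\rangle_\theta,\qquad E=\hat{\bar\phi}-\bar r,\qquad \tau_j=i^{-|j|}\frac2\eta\sin\frac{|j|\eta}2 .
$$

The result is

$$
\langle e^{ij\theta}\mathcal C[M_c+\phi]\rangle_\theta=\tau_j\int_0^\infty e^{-M_c(1-J_0)}\big\langle e^{ij\alpha}(M_cJ_0+\hat\phi)e^E\big\rangle_\alpha\frac{d\varrho}\varrho .\tag{A1}
$$

The zeroth harmonic is conserved by collisions.

**Linear part.** The part of $\mathbf w^+$ that is linear in $\phi$ is exactly

$$
s_\eta\int_0^\infty e^{-M_c(1-J_0)}J_1\,(\mathbf w+M_cJ_0\bar{\mathbf w})\frac{d\varrho}\varrho ,
$$

which gives the threshold condition (3). Laplace's method gives, for $p\ge1$,

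$$
\int_0^1\varrho^{p-1}e^{-M_c(1-J_0)}d\varrho=2^{p-1}\Gamma(p/2)\,h^p\,[1+O(h^2)].\tag{A2}
$$

The contribution of $\varrho\ge1$ to Eq. (3) is exponentially small. It follows that $s_\eta=2\beta h+O(h^3)$ and $\cos(\eta/2)=-1+O(h^2)$. Consequently

$$
\tau_{\pm1}=-is_\eta,\qquad \tau_{\pm2}=4\beta h+O(h^3),\qquad |\tau_j|\le\min(1,Ch|j|).
$$

The linear part of $\mathbf w^+$ is $\bar{\mathbf w}+[h^2+O(h^4)](\mathbf w-\bar{\mathbf w})$.

**Bounds.** For $Y=L^2(d\theta)$ or $Y=\mathbb A$, put

$$
\|\phi\|_Y^2=\sum_{\mathbf K}(1+|\mathbf K|^2)^2\|\phi_{\mathbf K}\|_Y^2 .
$$

The usual $H^2$ product estimate gives $\|\phi\phi'\|_Y\le C\|\phi\|_Y\|\phi'\|_{\mathbb A}$. Disk averaging does not increase these norms.

The map $\phi\mapsto\hat\phi$ multiplies the $m$th harmonic by $i^mJ_m$. We have $\sum_m J_m^2=1$ and $\sup_m|J_m|\le C\varrho^{-1/3}$ [21]. Hence

$$
\|\hat\phi\|_{\mathbb A}\le\|\phi\|_{L^2},\qquad\|\hat\phi\|_Y\le C\varrho^{-1/3}\|\phi\|_Y .
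$$

For $\varrho\ge1$ we have $1-J_0\ge c_0>0$. This range contributes $O(M_ce^{-c_0M_c})$ to Eq. (A1), in the norm $\|\cdot\|_Y$.

For $\varrho\le1$, the functions $\hat\phi$ and $E$ are analytic in $\varrho$ in the norm $\|\cdot\|_{\mathbb A}$. Expand $M_cJ_0e^E$ through $\varrho^4$ and $\hat\phi e^E$ through $\varrho^2$. Since $|\tau_j|\le1$, the remainders contribute $O(M_ch^5+h^3)=O(h^3)$.

The coefficient of $\varrho^p$ contains only harmonics with $|j|\le p$ and with the parity of $p$. The retained terms therefore gain a factor $h$ from $\tau_j$. Those of order $\varrho^p$ contribute $O(h^{p-1})$ for the first expansion and $O(h^{p+1})$ for the second.

**Leading nonlinear terms.** We have

$$
E=i\varrho\,\bar{\mathbf w}\cdot\mathbf e_\alpha-\tfrac14\varrho^2(\bar r+\mathbf e_\alpha\cdot\bar{\mathsf Q}\mathbf e_\alpha)+O(\varrho^3).
$$

The nonlinear terms of $\langle\mathbf e_\alpha(M_cJ_0+\hat\phi)e^E\rangle_\alpha$ that contribute at order $h^2$ are

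$$
-iM_c\varrho^3\Big[\frac{\bar r\bar{\mathbf w}}8+\frac{\bar{\mathsf Q}\bar{\mathbf w}}{16}+\frac{|\bar{\mathbf w}|^2\bar{\mathbf w}}{16}\Big]+\frac{i\varrho}2\,r\bar{\mathbf w}.
$$

The only $O(h)$ contribution to higher harmonics comes from

$$
-\tfrac14M_c\varrho^2\,[\,2(\bar{\mathbf w}\cdot\mathbf e_\alpha)^2-|\bar{\mathbf w}|^2+\mathbf e_\alpha\cdot\bar{\mathsf Q}\mathbf e_\alpha\,].
$$

Inserting these in Eq. (A1) and using Eq. (A2) gives the formulas of Lemma 1.

All the bounds hold on bounded sets of the complexified spaces, with $|\mathbf w|^2$ read as $\mathbf w\cdot\mathbf w$. This proves analyticity, and Cauchy's estimates give the bounds on derivatives. $\square$

## Appendix B: Short waves

Put $\mathbf k=h\mathbf K$ and $k_*=\min(1,|\mathbf k|)$. Let $\mathsf B_{\mathbf k}$ be the $3\times3$ matrix obtained by applying $P\mathcal SP$ and then averaging the current over the disk. It depends only on $\mathbf k$ and $R$.

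For small $|\mathbf k|$, the expansion in Section III A gives

$$
\mathsf B_{\mathbf k}=e^{h\mathcal L}-\nu|\mathbf k|^2\operatorname{diag}(0,1,1)+O(|\mathbf k|^3).
$$

Its eigenvalues have moduli $1-\nu|\mathbf k|^2/2$ (twice) and $1-\nu|\mathbf k|^2$, up to $O(|\mathbf k|^3)$. Its eigenvectors are within $O(|\mathbf k|)$ of an orthonormal basis.

For every $\mathbf k\ne0$ we have $\|\mathsf B_{\mathbf k}\|\le\|P\mathcal SP\|<1$. Indeed, the product of $e^{-i\mathbf k\cdot\mathbf e_\theta}$ with a nonzero trigonometric polynomial is never a trigonometric polynomial. Moreover, $\|P\mathcal SP\|\to0$ as $|\mathbf k|\to\infty$.

By compactness, there are thus $c_1>0$ and norms $|\cdot|_{\mathbf k}$, uniformly equivalent to $|\cdot|$, in which $\mathsf B_{\mathbf k}$ has norm at most $1-c_1k_*^2$.

We also have $\|P\mathcal S(1-P)\|\le k_*$. For $k_*\ge h$, Lemma 1 therefore bounds the linearization at the flock by

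$$
|\psi'|_{\mathbf k}\le(1-c_1k_*^2+Ch^2)|\psi|_{\mathbf k}+Chk_*\|z\|,\qquad \|z'\|\le C|\psi|_{\mathbf k}+Ch\|z\|,
$$

with $C$ independent of $h$ and $\mathbf K$. In one step, the norm $|\psi|_{\mathbf k}+4Chk_*\|z\|$ is multiplied by at most

$$
\max\big(1-c_1k_*^2+Ch^2+4C^2hk_*,\ \tfrac14+Ch\big).
$$

Choose $K_0$ large and then $h$ small. For $|\mathbf K|\ge K_0$, this factor is at most $1-c_1K_0^2h^2/2$.

At fixed $h$, these norms are equivalent to the original one, uniformly in $|\mathbf K|\ge K_0$. The spectral radius on the sum of all these modes is therefore less than one. $\square$

## Appendix C: Taylor coefficients of the center manifold

Let $\mathbf a=(A_1,A_1^*,A_2,A_2^*,\vartheta,\mu-\mu_+)$, and let $\Phi(\mathbf a)=(\psi,z)$ parametrize the manifold. Write the reduced map as $\mathsf D(\mathbf a+h^2\mathcal V(\mathbf a))$, where $\mathsf D$ is its diagonal linear part. Invariance reads

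$$
\Phi\big(\mathsf D(\mathbf a+h^2\mathcal V)\big)=\mathcal T\Phi(\mathbf a).\tag{C1}
$$

We prove Lemma 3 by induction on the degree, including the claim that the coefficients of $z$ are those of $Z(\mathbf w)$ up to $O(h)$. Degrees zero and one follow from Section III.

Consider a monomial $\mathbf a^\alpha$ of higher degree, in which the power of $A_j$ exceeds that of $A_j^*$ by $d_j\in\mathbb Z$. By translation symmetry, its coefficient $\Phi_\alpha$ is a single Fourier mode, with wave vector $\mathbf K_\alpha=d_1\mathbf K_1+d_2\mathbf K_2$. Only finitely many modes occur at each degree, so Eq. (6) applies.

The matrix $\mathsf D$ multiplies the monomial by

$$
\Lambda_\alpha=e^{-ih\mathbf V_0\cdot\mathbf K_\alpha}[1+h^2\lambda_\alpha+O(h^3)],\qquad \lambda_\alpha=\tfrac i2\beta qu\,(d_1+d_2).
$$

The coefficient of $\mathbf a^\alpha$ in Eq. (C1) is affine in the unknowns $\Phi_\alpha$ and $\mathcal V_\alpha$. Put $N_\alpha=1+\|\Phi_\alpha\|+|\mathcal V_\alpha|$. The induction hypothesis and Eq. (6) give

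$$
z_\alpha=[Z(\mathbf w)]_\alpha+O(hN_\alpha),
$$

$$
(\Lambda_\alpha-e^{h\mathcal L})\psi_\alpha+h^2[\partial_{\mathbf a}\psi\,\mathcal V]_\alpha=h^2[(0,\mathcal N(\psi))]_\alpha+O(h^3N_\alpha).
$$

On the range of $1-\Pi$ in this mode, $\Lambda_\alpha-e^{h\mathcal L}$ has an inverse of norm $O(1/h)$. Hence $(1-\Pi)\psi_\alpha=O(hN_\alpha)$. On the range of $\Pi$, division by $h^2$ gives

$$
\lambda_\alpha\Pi\psi_\alpha+[\partial_{\mathbf a}(\Pi\psi)\,\mathcal V]_\alpha=[\Pi(0,\mathcal N(\Pi\psi))]_\alpha+O(hN_\alpha).\tag{C2}
$$

Without its error term, this is the equation for the formal center manifold of Eq. (11). It determines the unknowns uniquely in each of three cases.

- **$\mathbf K_\alpha=\pm\mathbf K_j$.** The choice of coordinates gives $\Pi\psi_\alpha=0$, and Eq. (C2) determines $\mathcal V_\alpha$.
- **$\mathbf K_\alpha=0$.** The density coefficient is zero, and $W_y=W_x\tan\vartheta$ fixes the $y$ current from lower degrees. The $x$ equation determines the $x$ current, with coefficient $U^2/2$. The $y$ equation determines the coefficient of $g_0$, with coefficient $U$.
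- **Any other $\mathbf K_\alpha$.** The range of $\Pi$ in this mode has dimension at most one. The unknown is multiplied by $\lambda_\alpha-\lambda$, where $\lambda_\alpha$ is imaginary and $\operatorname{Re}\lambda<0$ by Eq. (8).

The limiting linear system is thus invertible and independent of $h$. For small $h$, the errors $O(hN_\alpha)$ can be absorbed. This gives $N_\alpha=O(1)$ and the claimed error $O(h)$. $\square$
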